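\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Av}[1]{\operatorname{Av}(#1)}
\newcommand{\bx}[1]{\operatorname{box}(#1)}
\newcommand{\inv}{\operatorname{inv}}

\title{Splittability and 1-Amalgamability of Principal Permutation Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jel\'inek and Opler showed that a permutation class can be both splittable and 1-amalgamable, and
asked for further examples with a small basis. We show that a single forbidden pattern suffices,
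and we find all such patterns. Up to symmetry, $\Av{\sigma}$ is splittable and 1-amalgamable if and
only if $\sigma=1342$ or $\sigma=1\oplus\rho\oplus1$, where the inversion graph of $\rho$ is
biconnected. In particular, $\Av{1324}$ has both properties. The only other 1-amalgamable
principal classes are those avoiding a simple permutation or a symmetry of $132$. We also obtain
splittable 1-amalgamable classes with bases of every size, and continuum many of them in total.
\end{abstract}

\section{Introduction}

A permutation class is \emph{splittable} if it has two proper subclasses such that each of its
members can be partitioned into a member of the first and a member of the second. The best known
example is $\Av{1324}$, which Claesson, Jel\'inek and Steingr\'imsson~\cite{CJS} split into
$\Av{132}$ and $\Av{213}$ in order to bound its growth rate. A class is \emph{1-amalgamable} if any
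two of its members can be glued together, within the class, at any prescribed pair of points.

Jel\'inek and Valtr~\cite{JV} observed that every unsplittable class is 1-amalgamable, and asked
about the converse. Jel\'inek and Opler~\cite{JO} refuted it with the class $\Av{1423,1342}$. They
asked for more classes that are both splittable and 1-amalgamable, especially for ones with a small
basis. Opler~\cite{Opler} extended their method to produce infinitely many examples. As far as we
know, no example with a one-element basis has been found.

In this paper, we settle the case of one-element bases completely. Call a permutation of length at
least two \emph{biconnected} if its inversion graph is connected and has no cut vertex. We prove
that for $\sigma$ of length at least two, the class $\Av{\sigma}$ is 1-amalgamable if and only if,
up to symmetry,
\begin{itemize}
\item $\sigma$ is simple or $\sigma=132$, in which case the class is known to be unsplittable, or
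\item $\sigma=1342$ or $\sigma=1\oplus\rho\oplus1$ with $\rho$ biconnected, in which case the class
is known to be splittable.
\end{itemize}
Thus $\Av{1324}$ itself separates the two properties, and so do about $2(n-2)!$ of the classes
defined by one pattern of length~$n$.

Section~\ref{sec:constructions} gives the two amalgamation constructions that we need. The first
uses a variant of the staircase decomposition of $\Av{1324}$ due to Bevan, Brignall, Elvey Price
and Pantone~\cite{BBEP}. The second represents permutations by arcs, much as Jel\'inek and
Valtr~\cite{JV} represent them by matchings. In Section~\ref{sec:obstructions} we show that
amalgamation fails for all the remaining patterns. There we keep regions of the plane empty by
means of copies of $\sigma$ with one point removed, a device that has also been used in the study
of deflatability~\cite{AAHP} and of saturation of permutation matrices~\cite{Berendsohn,Geneson}.
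The classification and its consequences are assembled in Section~\ref{sec:main}.

\section{Basics}

We view a permutation $\pi=\pi_1\cdots\pi_n$ as a finite set of points in the plane, no two on a
common horizontal or vertical line, where only the left-to-right and bottom-to-top orders matter. A
\emph{copy} of $\sigma$ in $\pi$ is a subset order-isomorphic to $\sigma$. If there is none, then
$\pi$ \emph{avoids} $\sigma$. A \emph{class} is a set of permutations closed under taking subsets
of points. Every class is the set $\Av{F}$ of permutations avoiding all members of a unique
antichain $F$, its \emph{basis}, and it is \emph{principal} if $|F|=1$. The eight \emph{symmetries}
of the square act on permutations. They include the reverse, the complement and the inverse.

A point is \emph{above} a set $X$ if it is higher than every point of $X$, and similarly for
\emph{below}, \emph{left of} and \emph{right of}. A point below and left of $X$ is a \emph{lower
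bound} of $X$, and a point above and right of $X$ is an \emph{upper bound}. We write $a\prec b$ if
$a$ is a lower bound of $\{b\}$. The \emph{horizontal range} of $X$ is the closed strip between the
vertical lines through its leftmost and rightmost points. The \emph{vertical range} is defined
analogously, and $\bx{X}$ is the intersection of the two ranges.

The \emph{direct sum} $\alpha\oplus\beta$ places $\beta$ above and right of $\alpha$, and the
\emph{skew sum} $\alpha\ominus\beta$ places it below and right of $\alpha$. A permutation is
\emph{sum-indecomposable} if it is not a direct sum of two nonempty permutations, and
\emph{skew-indecomposable} is defined likewise. If $\sigma$ is sum-indecomposable, then
$\Av{\sigma}$ is closed under direct sums, and similarly for skew sums. An \emph{interval} of $\pi$
is a set of points that is contiguous both in position and in value. A permutation of length $n$ is
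\emph{simple} if it has no interval of size $k$ with $1<k<n$. To \emph{inflate} a point is to
replace it by an interval.

An \emph{inversion} is a pair of points forming $21$, and $\inv(\pi)$ is the number of inversions
of $\pi$. The \emph{inversion graph} has the points as vertices and the inversions as edges. It is
connected exactly when $\pi$ is sum-indecomposable. Hence $\rho$ is biconnected if and only if
$|\rho|\ge2$, $\rho$ is sum-indecomposable, and $\rho$ remains so after deleting any one point. For
example, $21$, $321$ and $3412$ are biconnected, while $231$ and $2413$ are not.

\section{Splittability and 1-amalgamability}

For classes $A$ and $B$, let $A\odot B$ be the class of permutations whose points can be
partitioned into a member of $A$ and a member of $B$, either possibly empty. A class $C$ is
\emph{splittable} if $C\subseteq A\odot B$ for some classes $A$ and $B$, neither of which
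contains~$C$.

A \emph{rooted permutation} is a permutation with one distinguished point, its \emph{root}. An
\emph{amalgam} of rooted permutations $P_1$ and $P_2$ is a permutation containing a copy of each,
with the two roots at the same point. The copies are allowed to share other points too. A class $C$
is \emph{1-amalgamable} if every two rooted members of $C$ have an amalgam in $C$. Both properties
are invariant under symmetries. We use the following known results.

\begin{proposition}[Jel\'inek and Valtr~\cite{JV}]\label{prop:JV}\leavevmode
\begin{enumerate}[(a)]
\item Every unsplittable class is 1-amalgamable.
\item If $\sigma$ is simple or $\sigma=132$, then $\Av{\sigma}$ is unsplittable.
\item If $\sigma$ is sum-decomposable and $|\sigma|\ge4$, then $\Av{\sigma}$ is splittable.
\item For nonempty $\alpha,\beta,\gamma$, we have
$\Av{\alpha\oplus\beta\oplus\gamma}\subseteq\Av{\alpha\oplus\beta}\odot\Av{\beta\oplus\gamma}$.
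\end{enumerate}
\end{proposition}

For many decomposable patterns, amalgamation fails for a simple reason.

\begin{observation}\label{obs:easy}
If $\sigma=123$, or $\sigma=\alpha\oplus\beta$ with $|\alpha|,|\beta|\ge2$, then $\Av{\sigma}$ is
not 1-amalgamable.
\end{observation}
\begin{proof}
Root $\alpha\oplus1$ at its last point and $1\oplus\beta$ at its first point, taking
$\alpha=\beta=1$ if $\sigma=123$. Both are shorter than $\sigma$, and every amalgam contains
$\alpha\oplus1\oplus\beta$, and hence $\sigma$.
\end{proof}

\section{Constructing amalgams}\label{sec:constructions}

\subsection{Staircases}

We consider grids whose columns are numbered from left to right and whose rows are numbered from
top to bottom. The cell in column $i$ and row $j$ is denoted $(i,j)$. We call the cells $(i,i+1)$
\emph{lower} and the cells $(i+1,i)$ \emph{upper}. The idea is to arrange each of the two given
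permutations along a staircase, and to interlace the two staircases.

\begin{lemma}\label{lem:staircase}
Let $P$ be a skew-indecomposable permutation with root $x$. The plane can be divided into columns
numbered by odd integers and rows numbered by even integers so that the following holds.
\begin{enumerate}[(a)]
\item The root lies in row $0$, on the boundary between columns $-1$ and $1$. Every other point
lies in a lower or an upper cell.
\item The points in each nonempty lower cell have an upper bound in $P$, and those in each nonempty
upper cell have a lower bound in $P$. For a cell in row $0$, the bound can be chosen to be either
$x$ or a bound of the same kind for~$x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u$ be the highest point not left of $x$, and let $d$ be the lowest point not right of $x$. Row
$0$ consists of the points whose heights are between those of $d$ and $u$, inclusive. The points
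$u$ and $d$ will serve as the bounds for the cells $(-1,0)$ and $(1,0)$. Every point below row $0$
is right of $x$, and no point right of $x$ is above row~$0$.

For $i=1,3,5,\dots$, extend column $i$ from the previous column boundary just far enough to include
the rightmost point of row $i-1$. Then extend row $i+1$ downwards just far enough to include the
lowest point of column $i$. Stop as soon as a new column or row receives no point. By induction,
every point right of column $i$ is below row $i-1$, and every point below row $i+1$ is right of
column $i$. So column $i$ meets only rows $i-1$ and $i+1$, and row $i+1$ meets only columns $i$ and
$i+2$. The rightmost point of column $i$ lies in row $i-1$, so it is an upper bound for the cell
$(i,i+1)$. The lowest point of row $i+1$ lies in column $i$, so it is a lower bound for the cell
$(i+2,i+1)$.

When the process stops, the points right of the last column boundary are exactly the points below
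the last row boundary. As $P$ is skew-indecomposable, there are no such points. The columns and
rows with negative numbers are constructed in the same way, with the picture rotated by
$180^\circ$.
\end{proof}

\begin{proposition}\label{prop:biconnected}
For every set $\mathcal R$ of biconnected permutations, the class
$C=\Av{\{1\oplus\rho\oplus1:\rho\in\mathcal R\}}$ is 1-amalgamable.
\end{proposition}
\begin{proof}
Let $P_1,P_2\in C$ be rooted. Write $P_k=A_k\ominus P_k'\ominus B_k$, where $P_k'$ is
skew-indecomposable and contains the root. The class $C$ is closed under skew sums, so an amalgam
$\Pi\in C$ of $P_1'$ and $P_2'$ yields the amalgam
$A_1\ominus A_2\ominus\Pi\ominus B_1\ominus B_2\in C$ of $P_1$ and $P_2$. We may therefore assume
that $P_1$ and $P_2$ are skew-indecomposable.

Apply Lemma~\ref{lem:staircase} to $P_1$. To $P_2$, apply the lemma reflected in the main diagonal.
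This gives columns with even numbers and rows with odd numbers, with the root in column $0$ between
rows $-1$ and $1$. Now draw both permutations in one grid whose columns and rows are numbered by
all the integers. Put the common root $x$ in the cell $(0,0)$, at the height prescribed by row $0$
of $P_1$ and the horizontal position prescribed by column $0$ of $P_2$. The result $\Pi$ is an
amalgam. Each column and each row of $\Pi$ is contained in $P_1$ or in $P_2$, and all points except
$x$ lie in lower or upper cells.

Suppose that $\Pi$ contains a copy $\rho^*$ of some $\rho\in\mathcal R$ with a lower bound $a$ and
an upper bound $b$. If $a$ and $b$ share a column or a row, we have found $1\oplus\rho\oplus1$ in
$P_1$ or $P_2$. Otherwise, the column number minus the row number is larger for $b$ than for $a$ by
at least two. Hence $a$ lies in a cell $(i,i+1)$ and $b$ lies in $(i+1,i)$. The points of
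$\rho^*-x$ then lie in these two cells, which form a direct sum. Since $\rho$ is biconnected,
$\rho^*-x$ lies in just one of them, by symmetry in the lower one.

This cell belongs to some $P_k$, and has an upper bound $u\in P_k$ given by
Lemma~\ref{lem:staircase}. If $x\notin\rho^*$, then $u$ is an upper bound of $\rho^*$. If
$x\in\rho^*$, then the cell is in row $0$ or column $0$, so $u=x$ or $x\prec u$. The first option
would make $\rho^*$ sum-decomposable, so again $u$ is an upper bound of $\rho^*$. Thus $a$,
$\rho^*$ and $u$ form $1\oplus\rho\oplus1$ in $P_k$, a contradiction.
\end{proof}

\subsection{Arc systems}

An \emph{arc system} is a finite set of closed intervals of the real line, called \emph{arcs}, with
all endpoints distinct. It \emph{represents} the permutation that has a point $(r_g,-l_g)$ for each
arc $g=[l_g,r_g]$. We say that $g$ is a \emph{predecessor} of $c$, and write $g\to c$, if
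$l_g<l_c<r_g<r_c$. Two arcs are \emph{nested} if one contains the other. An arc system is
\emph{good} if no arc has two nested predecessors.

\begin{lemma}\label{lem:arcs}
A permutation avoids $1342$ if and only if it is represented by a good arc system.
\end{lemma}
\begin{proof}
If arcs $d,g,h,c$ represent $1342$ in this order, then $l_h<l_g<l_c<l_d<r_d<r_g<r_h<r_c$. So $g$
and $h$ are nested predecessors of~$c$.

Conversely, every permutation $\pi$ is represented by some system, for instance by the arcs
$[-\pi_i,i]$. Choose a representation with the fewest intersecting pairs, and suppose that
$g\subset h$ are predecessors of $c$. Somewhere in $[l_c,r_g]$, a left endpoint is immediately
followed by a right endpoint. If they belonged to different arcs, exchanging them would preserve
the permutation and remove an intersecting pair. So they belong to one arc $d\subset g\cap c$, and
$d,g,h,c$ represent $1342$.
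\end{proof}

Fix a good system with a root arc $e$. Put $m_1=e$, and let $m_{k+1}$ be the predecessor of $m_k$
that starts furthest to the left, until we reach an arc $m_K$ without predecessors. We call $e$ the
\emph{$1$-link}, and we call the predecessors of $m_k$ the \emph{$(k+1)$-links}. Let
$W_k=[z_k,w_k]$ be the union of $m_k$ and all the arcs reachable from it along $\to$. Then $z_k$ is
the left endpoint of $m_k$, and $W_1\subset\dots\subset W_K$. Put $z_0=w_0=r_e$, and divide the
line into the \emph{segments}
\[
A_0=\{r_e\},\qquad A_k=[z_k,z_{k-1}),\qquad C_k=(w_{k-1},w_k]\qquad(1\le k\le K),
\]
together with the rays $A_\infty$ and $C_\infty$ to the left and right of $W_K$. The $k$-th
\emph{layer} is $A_k\cup C_k$, where $C_0=\emptyset$.

\begin{lemma}\label{lem:layers}
The following holds in a rooted good system.
\begin{enumerate}[(a)]
\item Every $k$-link starts in $A_k$ and ends in $A_{k-1}$, and no two $k$-links are nested.
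\item Every arc that is not a link has both endpoints in the same layer.
\item If an arc $c$ starts in $A_k$, where $1\le k\le K$, and ends outside $A_k$, then no
predecessor of $c$ is contained in~$A_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The claim is clear for $k=1$. For $k\ge2$, the $k$-links are not nested because the system is
good, and they start in $A_k$ by the choice of $m_k$. A $k$-link ends inside $m_{k-1}$. If $k\ge3$
and it ended to the right of $z_{k-2}$, it would be a predecessor of $m_{k-2}$ starting left of
$m_{k-1}$, which is impossible. So it ends in $A_{k-1}$.

(b) It suffices to show that an arc $g$ with exactly one endpoint in $W_k$ is a predecessor of
$m_k$. If $l_g\in W_k$, then $l_g$ lies in an arc $d$ reachable from $m_k$. Either $g\subseteq d$
or $d\to g$, and in both cases $r_g\in W_k$. Hence $l_g<z_k$ and $r_g\in W_k$, so either
$g\to m_k$ or $g$ strictly contains $m_k$. Now if $g$ strictly contains an arc $d$ and $d\to d'$,
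then $g$ strictly contains $d'$, since otherwise $g$ and $d$ would be nested predecessors of $d'$.
So if $g$ strictly contained $m_k$, we would get $r_g>w_k$.

(c) The arc $m_k$ has no predecessor in $A_k$, as it starts at $z_k$. Any other arc $c$ as in the
statement is a $k$-link or ends in $C_k$, so $m_k\to c$. A predecessor of $c$ contained in $A_k$
would be nested in~$m_k$.
\end{proof}

\begin{proposition}\label{prop:1342}
The class $\Av{1342}$ is 1-amalgamable.
\end{proposition}
\begin{proof}
Represent the two permutations by good systems $F_1$ and $F_2$ with roots $e_1$ and $e_2$. Denote
the segments of $F_i$ by $A_k^i$ and $C_k^i$. Let $K$ be the larger of the two values of $K$, and
regard undefined segments as empty. Form a system $F$ from disjoint copies of $F_1$ and $F_2$ by
arranging the segments in the order
\[
A_\infty^1A_\infty^2\;\;A_K^1A_K^2\;\cdots\;A_1^1A_1^2\;\;A_0^1A_0^2\;\;
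C_1^2C_1^1\;\cdots\;C_K^2C_K^1\;\;C_\infty^2C_\infty^1 .
\]
No endpoint of $F_2$ lies between the left endpoints of $e_1$ and $e_2$, or between their right
endpoints. Hence $F-e_2$ represents an amalgam with root $e_1$. By Lemma~\ref{lem:arcs}, it remains
to show that $F$ is good.

Let $c\in F_i$. If all predecessors of $c$ are in $F_i$, there is nothing to check, so let $f$ be a
predecessor from the other system. Suppose that $f$ is not a link. Then $f$ lies within one
segment, or the segments of $F_i$ inside $f$ are precisely those of all layers up to some number.
In the first case $f$ does not contain $l_c$. In the second, Lemma~\ref{lem:layers} shows that $f$
contains $r_c$ whenever it contains $l_c$. Both contradict $f\to c$.

So $f$ is a link. It contains exactly one segment $A_k^i$ of $F_i$, and its endpoints lie in the
two segments adjacent to $A_k^i$. Explicitly, $f$ is a $(k+1)$-link if $i=1$ and a $k$-link if
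$i=2$. The arc $c$ starts in $A_k^i$ and ends outside it. In particular $k$ is determined by $c$,
so by Lemma~\ref{lem:layers}(a) no two predecessors of $c$ from the other system are nested.

Finally, let $g\in F_i$ be a predecessor of $c$. If $g$ starts left of $A_k^i$, then it is a
$(k+1)$-link, because any other such arc containing $l_c$ contains all of $c$. In this case $g$
starts before $f$ starts and ends before $f$ ends. If $g$ starts in $A_k^i$, then it ends outside
$A_k^i$ by Lemma~\ref{lem:layers}(c). In this case $g$ starts after $f$ starts and ends after $f$
ends. So $f$ and $g$ are not nested, and $F$ is good.
\end{proof}

\section{Obstructions to amalgamation}\label{sec:obstructions}

Throughout this section, $\sigma$ is a pattern of length $n\ge4$ with $\sigma_p=n$, and an
\emph{avoider} is a permutation that avoids $\sigma$. The \emph{top} of a copy of $\sigma$ is its
highest point. It has exactly $p-1$ points of the copy on its left and $n-p$ on its right.

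\subsection{Shields}

\begin{definition}
Let $X\subseteq Y$. We say that $Y$ \emph{shields $X$ from above} if, in every avoider that has $Y$
as a subset, no point in the horizontal range of $X$ is above $Y$. Shielding from below, from the
left and from the right is defined symmetrically.
\end{definition}

Let $G$ be $\sigma$ with its top removed. Let $G_L$ consist of the first $p-1$ points of $G$, and
$G_R$ of the last $n-p$ points. If $Y$ contains $G$, and $X$ lies horizontally between $G_L$ and
$G_R$, then $Y$ shields $X$ from above.

\begin{lemma}\label{lem:shield}
Every avoider $X$ is shielded from above by an avoider $T(X)$ whose additional points all lie
above~$X$.
\end{lemma}
\begin{proof}
Let $T(X)$ consist of $G$ and of $X$ placed below $G$, horizontally between $G_L$ and $G_R$. The
top of a copy of $\sigma$ cannot lie in $G_L$ or $G_R$, as it would have too few points on one
side. So it lies in $X$, and then the whole copy lies in~$X$.
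\end{proof}

By symmetry, $X$ is also shielded from the right by an avoider $R(X)$ whose additional points lie
right of $X$. In particular, $R(X)$ has the same leftmost point as $X$. The next lemma achieves
this for shields from above, at the cost of not shielding the leftmost point itself.

\begin{lemma}\label{lem:pass}
Suppose that $\sigma$ is skew-indecomposable. Let $X$ be an avoider with $|X|\ge2$ and leftmost
point $\ell$. Then there is an avoider $T^*(X)\supseteq X$ that has leftmost point $\ell$ and
shields $X-\ell$ from above.
\end{lemma}
\begin{proof}
Note that $p\ge2$. Suppose first that $\sigma_1\cdots\sigma_p$ is not increasing. Take $T(X)$ and
move $\ell$ horizontally to the far left. As before, the top of a copy of $\sigma$ can lie neither
in $X$ nor in $G_R$. If it lies in $G_L$, then the first $p$ points of the copy are $\ell$ and all
of $G_L$. Since $\ell$ is below $G_L$, we get $\sigma_1<\sigma_2$, and $\sigma_2\cdots\sigma_p$ is
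order-isomorphic to $\sigma_1\cdots\sigma_{p-1}$. By induction, $\sigma_1\cdots\sigma_p$ is
increasing, a contradiction.

Now suppose that $\sigma_1\cdots\sigma_p$ is increasing. Identify $\ell$ with the first point of
$G$. Place $X-\ell$ horizontally between $G_L$ and $G_R$, in a thin band around the height of
$\ell$ that contains no other point of $G$. There are $p-1$ points left of $X-\ell$ and $n-p$
points right of it, so the top of any copy of $\sigma$ lies in $X$. The points of the copy outside
$X$ are then points of $G$ lower than $\ell$. All of these belong to $G_R$, so they are below and
right of $X$. As $\sigma$ is skew-indecomposable, the copy lies in $X$, a contradiction.
\end{proof}

If $\sigma$ is sum-indecomposable, then taking complements gives an avoider $D^*(X)\supseteq X$
that has leftmost point $\ell$ and shields $X-\ell$ from below.

\begin{observation}\label{obs:turn}
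If $p\ge3$, then an avoider remains an avoider when a new highest point is inserted immediately
after its leftmost point. If $p\le n-2$, the same holds for a new highest point inserted
immediately before its rightmost point.
\end{observation}

In the next two subsections, we construct rooted avoiders $P_1$ and $P_2$ such that, in any amalgam
avoiding $\sigma$, the highest point of each must be lower than the highest point of the other.

\subsection{Indecomposable patterns}

\begin{proposition}\label{prop:indecomposable}
If $\sigma$ is sum-indecomposable and skew-indecomposable but not simple, then $\Av{\sigma}$ is not
1-amalgamable.
\end{proposition}
\begin{proof}
We have $n\ge5$, and neither $\sigma_1$ nor $\sigma_n$ equals $1$ or $n$. After applying a
symmetry, we may assume that one of the following holds:
\begin{enumerate}[(I)]
\item $3\le p\le n-2$;
\item $p=2$, $\sigma_{n-1}=1$ and $n\ge6$.
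\end{enumerate}
Indeed, if no symmetry of $\sigma$ satisfies (I), then
$\{\sigma_2,\sigma_{n-1}\}=\{1,n\}$ and $\{\sigma_1,\sigma_n\}=\{2,n-1\}$. After reversing if
necessary, $\sigma_2=n$. For $n=5$ this leaves $25314$, which is simple, and $45312$, which is
skew-decomposable.

Let $\tau$ be a largest proper interval of $\sigma$, so that $|\tau|\ge2$. Let $H$ be obtained by
contracting $\tau$ to a single point $x$, which will be the root. We add to $H$ a new leftmost
point $\ell$, immediately above or immediately below $x$ in height, so that $H+\ell$ is an avoider.
Since $H+\ell$ has at most $n$ points, we need only ensure that $H+\ell\ne\sigma$.

If $x$ is the leftmost point of $H$, the two choices give different permutations, and we take one
that is not $\sigma$. Otherwise, let $\lambda$ be the point immediately preceding $x$ in $H$. We
put $\ell$ above $x$ if $\lambda$ is above $x$, and below $x$ otherwise. Suppose that
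$H+\ell=\sigma$. Then $|\tau|=2$, say $\tau=\{\sigma_j,\sigma_{j+1}\}$ with $j\ge2$, and deleting
$\sigma_1$ from $\sigma$ gives the same permutation as deleting $\sigma_j$. Thus for $i<j<k$ we
have $\sigma_i<\sigma_k$ if and only if $\sigma_{i+1}<\sigma_k$. So the first $j$ entries form an
interval, and hence so do the first $j+1$. One of these is a proper interval with at least three
points, contrary to the choice of~$\tau$.

Now define
\[
X_0=((H+\ell)\oplus\tau)\ominus\tau,\qquad X_{k+1}=R(D^*(T^*(X_k))).
\]
All of these are avoiders with leftmost point $\ell$. The set $X_0$ contains a copy of $\tau$ above
and right of $x$, and another below and right of $x$. The three shields give the following
property.
\begin{quote}
$(*)$ In any avoider containing $X_{k+1}$, a point right of $x$ that lies in the horizontal or the
vertical range of $X_k$ must lie in $\bx{X_{k+1}}$.
\end{quote}
The same construction with left and right exchanged gives avoiders $Y_0\subset Y_1\subset\cdots$
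with root $x$ and a common rightmost point $r$. They satisfy $(*)$ for points left of~$x$.

Let $P_2$ be $Y_5$ with a new highest point $t'$ inserted immediately before $r$. In case (I), let
$P_1$ be $X_5$ with a new highest point $t$ inserted immediately after $\ell$. These are avoiders
by Observation~\ref{obs:turn}. In case (II), we obtain $P_1$ by adding three points to $X_5$ in
turn: a new lowest point $b$ immediately after $\ell$, a new leftmost point $\ell'$ immediately
above $b$, and a new highest point $t$ immediately after $\ell'$. The point $b$ is lowest and has
only three points on its left, so it is in no copy of $\sigma$, because $\sigma_{n-1}=1$ and
$n\ge6$. Once $b$ is deleted, $\ell'$ is both leftmost and lowest. Once $\ell'$ is deleted too, $t$
is both leftmost and highest. So these points are in no copy either, and $P_1$ is an avoider.

Suppose that $P_1$ and $P_2$ have an amalgam that avoids $\sigma$. We claim that $\ell\in\bx{Y_2}$.
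Assume that $\ell$ is above $x$, the other case being symmetric. Let $\tau'$ be the copy of $\tau$
in $Y_0$ that is above and left of $x$. Take the copy of $H$ in $X_0$, and draw the horizontal and
vertical lines through the points of $H-x$. The open cell containing $x$ cannot contain $\tau'$, as
this would create $\sigma$. So there are two possibilities.
\begin{itemize}
\item Some point of $H$ above $x$ lies in the vertical range of $Y_0$. Then so does $\ell$, and
$\ell\in\bx{Y_1}$ by~$(*)$.
\item Some point of $H$ left of $x$ lies in the horizontal range of $Y_0$. Then so does $\lambda$,
and $\lambda\in\bx{Y_1}$. By our choice, $\ell$ is vertically between $x$ and $\lambda$, so
$\ell\in\bx{Y_2}$.
\end{itemize}
This proves the claim.

In case (I), $t$ is horizontally between $\ell$ and $x$, so $t\in\bx{Y_3}$. In case (II), $b$ is
horizontally between $\ell$ and $x$, $\ell'$ is vertically between $b$ and $x$, and $t$ is
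horizontally between $\ell'$ and $x$. Three applications of $(*)$ give $t\in\bx{Y_5}$. In both
cases, $t$ is lower than $t'$. The mirror argument gives $r\in\bx{X_2}$ and $t'\in\bx{X_3}$, so
$t'$ is lower than $t$. This is a contradiction.
\end{proof}

\subsection{Patterns with one corner point}

\begin{proposition}\label{prop:onecorner}
Let $\sigma=1\oplus\rho$, where $\rho$ is sum-indecomposable and $|\rho|\ge3$. If
$\sigma\notin\{1342,1423\}$, then $\Av{\sigma}$ is not 1-amalgamable.
\end{proposition}
\begin{proof}
Both $p$ and $\sigma_n$ lie between $2$ and $n-1$. They are not both equal to $n-1$, since $\rho$
would then have $21$ as a summand. Taking the inverse exchanges $p$ and $\sigma_n$ and preserves
the hypotheses, so we may assume that $2\le p\le n-2$. Note that $\sigma$ is skew-indecomposable.

Let $a\prec x$ be the first two points of $12\ominus\rho$, and let $X=T^*(R(12\ominus\rho))$. This
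is an avoider with leftmost point $a$, and we root it at $x$. In both cases below, $P_1$ will
extend $X$, and its highest point will be above $X$. The permutation $P_2$ will have root $x$,
highest point $t'$, and two further points $a'$ and $r$, such that $a',x,t',r$ form the pattern
$1342$ in this order.

In any amalgam that avoids $\sigma$, the point $a'$ is left of the copy of $\rho$ in
$12\ominus\rho$, so it cannot be below that copy. Hence $r$ lies in the vertical range of
$12\ominus\rho$, and so it is not right of $R(12\ominus\rho)$. Therefore $t'$ lies in the
horizontal range of $R(12\ominus\rho)-a$, and so it is not above $X$. To reach a contradiction, it
thus suffices to force the highest point of $P_1$ to be lower than~$t'$.

\medskip\noindent\emph{Case 1: $p\ge3$.}
Let $P_1$ be $X$ with a new highest point $t$ inserted immediately after $a$. It is an avoider by
Observation~\ref{obs:turn}. Let $Y=\rho\ominus132$, with last three points $a',x,r$. Take $T(Y)$
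and move $r$ horizontally as follows. If $\sigma_p\cdots\sigma_n$ is not decreasing, move it to the
far right. Otherwise, move it between the last two points of $G_R$. Then insert a new highest point
$t'$ immediately before $r$, and call the result~$P_2$.

We check that $P_2$ is an avoider. The point $t'$ could only be the top of a copy of $\sigma$. In
the first variant it has just one point on its right, while $n-p\ge2$. In the second it has two,
and they are increasing. So $t'$ is in no copy. As in Lemma~\ref{lem:shield}, the top of a copy
lies neither in $Y$ nor in $G_L$. If it lies in $G_R$, the last $n-p+1$ points of the copy are $r$
and all of $G_R$. In the first variant, this forces $\sigma_p\cdots\sigma_n$ to be decreasing, by
the induction in Lemma~\ref{lem:pass}. In the second, these points are not decreasing. Both are
contradictions.

In an amalgam that avoids $\sigma$, the point $a$ is below the copy of $\rho$ in $Y$, so it is not
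left of that copy. Hence $t$ lies in the horizontal range of $Y-r$. Since $P_2-t'$ shields $Y-r$
from above, $t$ is lower than $t'$, as required.

\medskip\noindent\emph{Case 2: $p=2$.}
Let $\beta$ be the pattern of $\sigma_3\cdots\sigma_n$, so that $\rho=1\ominus\beta$. We have
$|\beta|\ge2$, and $\beta\ne12$ because $\sigma\ne1423$. Let $y_1,\dots,y_m$ be the points of $X$
that are higher than $a$, from bottom to top. Put $\ell_0=a$, and form $P_1$ by adding points
$\ell_1,\dots,\ell_{m-1}$ and $t_1,\dots,t_m$ to $X$. From left to right, $P_1$ begins with
\[
\ell_{m-1},\,t_m,\ \dots,\ \ell_1,\,t_2,\ \ell_0,\,t_1,
\]
followed by $X-a$. From bottom to top, the points starting with $a$ are
\[
\ell_0,\ y_1,\,\ell_1,\,t_1,\ y_2,\,\ell_2,\,t_2,\ \dots,\ y_{m-1},\,\ell_{m-1},\,t_{m-1},\
y_m,\,t_m .
\]
Suppose that $P_1$ contains a copy of $\sigma$, with first two points $u\prec v$. These are its
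lowest and highest points. If $v\in X-a$, then either the copy lies in $X$, or we may replace $u$
by $a$ to get a copy in $X$. So $(u,v)$ is $(\ell_k,t_k)$ or $(\ell_k,t_{k+1})$ for some $k$. The
only points that can be right of $v$ and vertically between $u$ and $v$ are $t_k$ and $y_{k+1}$.
They form $12$, so they do not contain $\beta$. Thus $P_1$ is an avoider.

To construct $P_2$, start with $12\oplus\beta_1\oplus\dots\oplus\beta_m\oplus1$, where each
$\beta_k$ is a copy of $\beta$. Call the first two points $a'$ and $x$, and the last point $t'$.
Append a new rightmost point $r$ immediately above $a'$. If $\sigma_n\ne2$, this is $P_2$. The
point $r$ is then in no copy of $\sigma$, and the other points form a direct sum of permutations
shorter than $\rho$. So $P_2$ is an avoider.

If $\sigma_n=2$, then $\beta=\alpha\ominus1$ for some nonempty $\alpha$. In this case, we also move
the last point of each $\beta_k$ horizontally to the right of $r$, keeping these points in
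increasing order. The points from $r$ onwards are increasing, so a copy of
$\rho=1\ominus\alpha\ominus1$ can use at most one of them. The points before $r$ form a direct sum
of permutations of length at most $|\alpha|$, so they avoid $1\ominus\alpha$. Again $P_2$ is an
avoider.

In either case, $\beta_1,\dots,\beta_m$ are copies of $\beta$ to the right of $x$, with $\beta_1$
above $x$ and each $\beta_{k+1}$ above $\beta_k$. Consider an amalgam that avoids $\sigma$. The
point $\ell_0$ is below $\beta_1$. If $\ell_{k-1}$ is below $\beta_k$, then $t_k$ is not above
$\beta_k$, since otherwise $\ell_{k-1}$, $t_k$ and $\beta_k$ would form $\sigma$. For $k<m$, it
follows that $\ell_k$ is below $\beta_{k+1}$. By induction, $t_m$ is not above $\beta_m$. So $t_m$
is lower than $t'$, as required.
\end{proof}

\subsection{Patterns with two corner points}

We finally show that the hypothesis of Proposition~\ref{prop:biconnected} cannot be weakened. Here
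we force a point of one permutation into a cell that must remain empty in the other.

\begin{proposition}\label{prop:twocorners}
Let $\sigma=1\oplus\rho\oplus1$, where $\rho$ is sum-indecomposable and $|\rho|\ge2$. If $\rho$ is
not biconnected, then $\Av{\sigma}$ is not 1-amalgamable.
\end{proposition}
\begin{proof}
There is a point $v$ with $\rho-v=A\oplus B$, where $A$ and $B$ are nonempty. It forms an inversion
with a point of $A$ and with a point of $B$. So it is either below and right of both these points,
or above and left of both. After taking the inverse if necessary, we assume the former. Then $v$ is
right of $A$ and below~$B$.

Let $K$ be obtained from $A+v$ by inflating $v$ with $B+v$. Let $x$ be the image of the latter $v$,
and take it as the root. In $K$, the set $A$ is left of $B$, the set $B$ is above $x$, and $B$ has
a point left of $x$. Moreover $|K|=|\rho|$ and $\inv(K)>\inv(\rho)$, because $K$ keeps all the
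inversions of $\rho$ and gains some between $A$ and $B$. Let $Q$ be a small open square with lower
right corner $x$, whose horizontal and vertical ranges contain no point of $K-x$.

\medskip\noindent\emph{The construction.}
We add points around $K$ according to the following layout, in which the two blank cells stay
empty.
\[
\begin{array}{|c|c|c|}\hline
Z&N& \\ \hline
W&K&E\\ \hline
 &S&Z'\\ \hline
\end{array}
\]
There are two ways of filling the cells $N$, $W$ and $Z$. Below, $\rho_N,\rho_W,\rho_N',\rho_W'$
are copies of~$\rho$.
\begin{itemize}
\item In a \emph{trap}, $N=\rho_N\ominus u$, where $\rho_N$ is left of $K$ and the point $u$ is
right of $K$. Likewise $W=\rho_W\ominus w$, where $\rho_W$ is above $K$ and the point $w$ is below
$K$. The cell $Z$ holds a copy of $\sigma$ with its penultimate point $q$ removed. It is positioned
so that the horizontal range of $W$ and the vertical range of $N$ pass through the gap left by $q$.
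Thus any point lying in both these ranges completes $Z$ to a copy of~$\sigma$.
\item In a \emph{probe}, $N=t\ominus\rho_N'$ lies within the horizontal range of $Q$, and
$W=\ell\ominus\rho_W'$ lies within the vertical range of $Q$. Here $t$ and $\ell$ are single
points. The cell $Z$ holds one point $z$, horizontally between $\ell$ and $\rho_W'$ and vertically
between $\rho_N'$ and~$t$.
\end{itemize}
We define a trap and a probe in the cells $S$, $E$ and $Z'$ by rotating the plane by $180^\circ$,
applying the above description to the rotated $\sigma$, $K$ and $Q$, and rotating back. Let $P_1$
consist of $K$, a trap in $N,W,Z$ and a probe in $S,E,Z'$. Let $P_2$ consist of $K$, a probe in
$N,W,Z$ and a trap in $S,E,Z'$.

\medskip\noindent\emph{Both permutations avoid $\sigma$.}
We argue for $P_1$, and the rotated argument applies to $P_2$. Suppose that $\rho^*$ is a copy of
$\rho$ with a lower bound $a$ and an upper bound $b$. Each of the cells $N,W,S,E$ consists of a
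single point and a copy of $\rho$, and that copy is an interval of $P_1$. The single points in $W$
and $S$ have no lower bound, so they are not in $\rho^*$. If $\rho^*$ meets the interval in $W$ or
in $S$, then $a$ belongs to that interval. The points of $\rho^*$ outside the interval are then
upper bounds of it. Since $\rho^*$ is sum-indecomposable, it lies in the interval with $a$ removed,
which is too small. The cells $N$ and $E$ are excluded in the same way, using~$b$.

Hence $\rho^*\subseteq Z\cup K\cup Z'$. The set $Z=1\oplus(\rho-q)\oplus1$ contains no copy of
$\rho$. Neither does $K\cup Z'=K\ominus1$, since any $|\rho|$ of its points have at least
$\inv(K)$ inversions. So $\rho^*$ meets both sets, which forces $a\in W$ and $b\in N$. A point of
$\rho^*\cap Z$ is then right of $W$ and below $N$. But no point of $\sigma$ is right of $q$ and
below $q$, a contradiction.

\medskip\noindent\emph{Every amalgam contains $\sigma$.}
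Suppose that an amalgam avoids $\sigma$, and write $A_k,B_k,K_k$ for the copies of $A,B,K$ in
$P_k$. Choose $\{i,j\}=\{1,2\}$ so that the leftmost point of $B_j$ is not left of the leftmost
point of $B_i$. Then $A_i$ is left of $B_j$. If $B_j$ were also above $A_i$, then
$A_i\cup B_j\cup\{x\}$ would be a copy of $\rho$. The trap of $P_i$ contains a lower bound of
$K_i$, and the trap of $P_j$ contains an upper bound of $K_j$. These two points would complete the
copy to $\sigma$. Hence the lowest point of $B_j$ lies in the vertical range of $K_i$. Also, the
leftmost point of $B_j$ lies in the horizontal range of~$K_i$.

The trap of $P_i$ and the probe of $P_j$ are on the same side. The rest of the argument is
invariant under rotation, so assume that both occupy the cells $N,W,Z$. By the previous paragraph
and the choice of $Q$, the sets $t\ominus\rho_N'$ and $\ell\ominus\rho_W'$ lie in the horizontal
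and the vertical range of $K_i$, respectively. Since the amalgam avoids $\sigma$, we obtain four
conclusions.
\begin{itemize}
\item As $w$ is a lower bound of $\rho_N$ and $t$ is right of $\rho_N$, the point $t$ is not above
$\rho_N$.
\item As $\ell$ is a lower bound of $\rho_N'$ and $u$ is right of $\rho_N'$, the point $u$ is not
above $\rho_N'$.
\item As $u$ is an upper bound of $\rho_W$ and $\ell$ is below $\rho_W$, the point $\ell$ is not
left of $\rho_W$.
\item As $t$ is an upper bound of $\rho_W'$ and $w$ is below $\rho_W'$, the point $w$ is not left
of $\rho_W'$.
\end{itemize}
By the first two, $z$ lies in the vertical range of $\rho_N\ominus u$. By the last two, it lies in
the horizontal range of $\rho_W\ominus w$. So $z$ completes the set $Z$ of the trap to a copy of
$\sigma$, a contradiction.
\end{proof}

\section{Main result}\label{sec:main}

We can now list all the 1-amalgamable principal classes.

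\begin{theorem}\label{thm:main}
Let $\sigma$ be a permutation of length at least two. The class $\Av{\sigma}$ is 1-amalgamable if
and only if some symmetry of $\sigma$ is
\begin{enumerate}[(a)]
\item a simple permutation or $132$, or
\item $1342$ or a permutation $1\oplus\rho\oplus1$ with $\rho$ biconnected.
\end{enumerate}
The class is both splittable and 1-amalgamable precisely in case (b).
\end{theorem}
\begin{proof}
In case (a), the class is unsplittable and 1-amalgamable by Proposition~\ref{prop:JV}. In case (b),
it is splittable by Proposition~\ref{prop:JV}(c), and 1-amalgamable by
Propositions~\ref{prop:biconnected} and~\ref{prop:1342}.

Conversely, suppose that $\Av{\sigma}$ is 1-amalgamable and that (a) fails. By
Proposition~\ref{prop:indecomposable}, $\sigma$ is sum-decomposable or skew-decomposable, and by
symmetry we may assume the former. By Observation~\ref{obs:easy}, we have $|\sigma|\ge4$, and
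$\sigma$ is $1\oplus\rho$, $\rho\oplus1$ or $1\oplus\rho\oplus1$ with $\rho$ sum-indecomposable.
The first two forms are symmetric, and for them Proposition~\ref{prop:onecorner} leaves only $1342$
and its inverse $1423$. For the third form, $\rho$ is biconnected by
Proposition~\ref{prop:twocorners}.
\end{proof}

Up to symmetry, the shortest patterns in case (b) are $1324$, $1342$ and $14325$. Longer ones are
plentiful.

\begin{corollary}
The number of permutations $\sigma$ of length $n$ for which $\Av{\sigma}$ is both splittable and
1-amalgamable is $(2+O(1/n))\,(n-2)!$.
\end{corollary}
\begin{proof}
For $n\ge5$, these are the permutations $1\oplus\rho\oplus1$ with $\rho$ biconnected of length
$m=n-2$, and their reverses. If $\rho$ is not biconnected, then it arises by inserting a point into
some $\alpha\oplus\beta$ with $\alpha$ and $\beta$ nonempty. If $|\alpha|=1$, then one of the first
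two entries of $\rho$ is $1$ or $2$, which holds for at most $4(m-1)!$ permutations. The case
$|\beta|=1$ is symmetric. The remaining cases account for at most
$m^2\sum_{k=2}^{m-3}k!\,(m-1-k)!=O((m-1)!)$ permutations.
\end{proof}

\begin{corollary}
For every $k\in\{1,2,\dots,\aleph_0\}$, there are infinitely many splittable 1-amalgamable classes
whose basis has size $k$. There are $2^{\aleph_0}$ splittable 1-amalgamable classes in total.
\end{corollary}
\begin{proof}
Let $F$ be a nonempty antichain of permutations, and let $\mathcal R=\{21\ominus\alpha:\alpha\in
F\}$. The members of $\mathcal R$ are biconnected. The permutations $1\oplus\rho\oplus1$ with
$\rho\in\mathcal R$ again form an antichain, so they are the basis of a class $C$. This class is
1-amalgamable by Proposition~\ref{prop:biconnected}. If $\rho$ is a shortest member of
$\mathcal R$, then $C$ contains $1\oplus\rho$ and $\rho\oplus1$, and
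$C\subseteq\Av{1\oplus\rho}\odot\Av{\rho\oplus1}$ by Proposition~\ref{prop:JV}(d). So $C$ is
splittable. Now let $F$ range over the nonempty subsets of an infinite antichain, which exists
by~\cite{SB}.
\end{proof}

\section{Further directions}

The natural next case is that of bases with two elements. Theorem~\ref{thm:main} shows that the
class $\Av{1423,1342}$ of Jel\'inek and Opler is the intersection of two splittable 1-amalgamable
principal classes. However, 1-amalgamability is not preserved by intersections in general. For
instance, every amalgam of $12$ and $21$ rooted at their highest points contains $132$ or $231$, so
$\Av{132,231}$ is not 1-amalgamable. Which pairs of the classes in Theorem~\ref{thm:main} have a
1-amalgamable intersection?

Our two constructions also look rather different. The staircase construction works for almost all
patterns of the form $1\oplus\rho\oplus1$, while the construction with arcs gives a single
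principal class up to symmetry. It would be interesting to know whether the latter extends to a
larger natural family of classes with several basis elements.

\end{document}
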